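\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimp}{dim_p}
\DeclareMathOperator{\por}{por}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dimloc}{\overline{dim}_{loc}}
\newcommand{\R}{\mathbb R}
\newcommand{\ldy}{\lambda_{\mathrm{dy}}}
\newcommand{\lco}{\lambda_{\mathrm{co}}}

\begin{document}

\title{The largest packing dimension of mean porous measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Porosity, mean porosity, packing dimension, Radon measures}
\subjclass[2020]{28A75, 28A80}

\begin{abstract}
Let $\eta=1-2\alpha$ tend to zero. We prove that the largest packing dimension
of a mean $(\alpha,p)$-porous measure on $\R^d$ is
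$d-p+p(\log2+o(1))/\log(1/\eta)$ for every $d$. For $d\ge2$ we also find the
size of the next term. If all scales are counted, the largest dimension is
$d-p+p\log2/\log(1/\eta)+p\eta^{1+o(1)}$. If only dyadic scales are counted, the
same holds with the step function $1/\lfloor\log_2(1/\eta)\rfloor$ in place of
$\log2/\log(1/\eta)$, away from its jumps. The last term is positive, so
the product of a Cantor set and a cube is very nearly, but not exactly, an
extremal porous set.
\end{abstract}

\maketitle

\section{Introduction}

A set with large holes near each of its points at every small scale must be
thin, and one would like to know exactly how thin. The relative radius $\alpha$
of the holes is at most $\frac12$. Throughout the paper we write
\[
\eta=1-2\alpha,\qquad L=\log(1/\eta).
\]
Mattila \cite{Ma} showed that the largest dimension $\Delta_d(\alpha)$ of an
$\alpha$-porous subset of $\R^d$ tends to $d-1$ as $\eta\to0$, and Salli \cite{S}
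proved that $\Delta_d(\alpha)\le d-1+C(d)/L$. On the line Salli found the exact
value $\Delta_1(\alpha)=\log2/\log(1+1/\eta)$, which is attained by a Cantor set.
The product of this set and a cube gives $\Delta_d\ge d-1+\Delta_1$.

Mean porosity, which goes back to Koskela and Rohde \cite{KR}, asks for holes
only at a proportion $p$ of the scales. Porous measures were introduced in
\cite{EJJ} and mean porous ones in \cite{BS}. Beliaev, E.~J\"arvenp\"a\"a,
M.~J\"arvenp\"a\"a, K\"aenm\"aki, Rajala, Smirnov and Suomala
\cite[Theorem 3.1]{B} proved that every mean $(\alpha,p)$-porous measure
satisfies
\begin{equation}\label{old}
\dimp\mu\le d-p+\frac{C(d)}{L},
\end{equation}
and that $C(d)$ cannot be replaced by less than a fixed multiple of $p$.
Sahlsten, Shmerkin and Suomala \cite{SSS} extended \eqref{old} to holes in
several directions. K\"aenm\"aki, Sahlsten and Shmerkin \cite{KSS} showed that
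Hausdorff and packing dimensions lead to the same extremal values, and that
porous measures have the same extremal dimension as porous sets. As far as we
know, \eqref{old} has remained the best upper bound, and its optimal constant
has not been known for $d\ge2$, even for porous sets. The problem of computing
the extremal dimension is discussed in Shmerkin's survey \cite[Section 4]{Sh2}.

We show that the optimal constant is asymptotically $p\log2$ in every
dimension, and we go on to the next term. Let $D_d(\alpha,p)$ be the supremum of
$\dimp\mu$ over all mean $(\alpha,p)$-porous measures, with dyadic scales as in
\cite{B}, and let $D^*_d(\alpha,p)$ be the same supremum when all scales are
counted. For $d\ge2$ and small $\eta$, Theorems \ref{upper} and \ref{lower} give
\begin{equation}\label{newco}
c\,p\,\frac{\eta}{L}\le D_d^*(\alpha,p)-\Big(d-p+\frac{p\log2}{L}\Big)
\le C\,p\,\eta L^5,
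\end{equation}
and the same estimates with $p=1$ hold for $\Delta_d(\alpha)$. In the dyadic case
the answer is essentially a step function: if $m$ is an integer with
$(2^{m+1}-8)^{-1}\le\eta<2^{-m}$, then
\begin{equation}\label{newdy}
c\,p\,\frac{\eta}{L}\le D_d(\alpha,p)-\Big(d-p+\frac pm\Big)
\le\frac{C\,p\,\eta L^5}{1-2^m\eta}.
\end{equation}
Here $c$ and $C$ are positive and depend only on $d$. The lower bound disproves
the natural guess that $\Delta_d=d-1+\Delta_1$ for $\alpha$ near $\frac12$, and
the upper bound shows that this guess is off by only $\eta^{1+o(1)}$. We do not
determine the exact power of $L$ in the remainder, nor the behaviour of $D_d$
inside the narrow windows where it passes from one step to the next.

The covering arguments of \cite{S,JJKS,B} lose a constant factor each time the
scale is multiplied by a power of $\eta$, which is the source of $C(d)$. We avoid
this loss by cutting the set into fibres which follow the directions of the
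holes. On a fibre we use a weighted and perturbed form of Salli's observation
that a porous subset of the line can only split in two each time the scale is
multiplied by $\eta$. The fibres have to be turned at every scale, but the mean
square of the turning angle is only $\eta^{1+o(1)}$.

Section \ref{notions} contains the definitions. The upper bounds are proved in
Section \ref{mainsection}, and the examples giving the lower bounds are
constructed in Section \ref{examples}.

\section{Basic notions}\label{notions}

Let $B(x,r)$ be the closed ball with centre $x$ and radius $r$. For
$E\subset\R^d$, let $\por(E,x,r)$ be the supremum of those $a\ge0$ for which
$B(x,r)\setminus E$ contains a ball of radius $ar$. The set $E$ is
$\alpha$-porous if $\liminf_{r\to0}\por(E,x,r)\ge\alpha$ for all $x\in E$, and
$\Delta_d(\alpha)$ is the supremum of the packing dimensions of such sets. For a
Radon measure $\mu$, let $\por(\mu,x,r,\varepsilon)$ be the supremum of those $a$
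for which $B(x,r)$ contains a ball of radius $ar$ and measure at most
$\varepsilon\mu(B(x,r))$.

We count scales by means of one of the measures
\[
\ldy=(\log2)\sum_{j\in\mathbb Z}\delta_{2^{-j}},\qquad \lco=\frac{dr}r
\]
on $(0,\infty)$. The letter $\lambda$ stands for either of them. Both are
invariant under $r\mapsto2r$, and the measure of an interval with endpoints
$t<t'$ differs from $\log(t'/t)$ by at most $\log2$, with no error for $(t,t']$
when $t$ and $t'$ are powers of two. Given $0<p\le1$, we call $\mu$ mean
$(\alpha,p)$-porous at $x$ with respect to $\lambda$ if
\[
\liminf_{t\to0}\frac{\lambda\{r\in(t,1]:\por(\mu,x,r,\varepsilon)\ge\alpha\}}
{\log(1/t)}\ge p\quad\text{for all }\varepsilon>0.
\]
The measure is mean $(\alpha,p)$-porous if this holds on a set of positive
measure. The choice $\lambda=\ldy$ is the definition of \cite{B} and gives $D_d$,
and the choice $\lambda=\lco$ gives $D_d^*$. A set $E$ is mean $(\alpha,p)$-porous
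if the same condition, with $\por(E,x,r)$, holds at every $x\in E$.

The packing dimension $\dimp\mu$ is the $\mu$-essential infimum of
\[
\dimloc\mu(x)=\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
\]
We will use the standard fact that $\dimloc\mu(x)\le d$ almost everywhere.

Cubes are half-open and dyadic. The letters $c$ and $C$ denote positive
constants depending only on $d$, and $a\lesssim a'$ means $a\le Ca'$. In the
proofs $\eta$ is always assumed to be small enough in terms of $d$.

\section{An upper bound with the optimal main term}\label{mainsection}

This section is devoted to the following theorem.

\begin{theorem}\label{upper}
Let $\frac14<\alpha<\frac12$ and $0<p\le1$, and let $m$ be the integer with
$2^{-m-1}\le\eta<2^{-m}$. There is $C=C(d)$ such that, with
\begin{align*}
s&=\min\Big\{\frac1m+\frac{C\eta L^5}{1-2^m\eta},\
 \frac{\log2}{L-\log2}+C\eta L^5\Big\}&&\text{if }\lambda=\ldy,\\
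s&=\frac{\log2}{L}+C\eta L^5&&\text{if }\lambda=\lco,
\end{align*}
every Radon measure $\mu$ on $\R^d$ satisfies $\dimloc\mu(x)\le d-p+ps$ at
$\mu$-almost every point $x$ where it is mean $(\alpha,p)$-porous. In
particular, $\dimp\mu\le d-p+ps$ for all mean $(\alpha,p)$-porous measures. The
same bound holds for mean $(\alpha,p)$-porous sets, and
$\Delta_d(\alpha)\le d-1+\log2/L+C\eta L^5$.
\end{theorem}

The three estimates are proved together. We call a pair $(\ell,A)$
\emph{admissible} for $\lambda$ if $|\ell-L|\le1$, $1\le A<\eta^{-1}L^{-7}$ and
there is a function $\Psi$ with $g\le\Psi(g)\le3g$ such that
\begin{equation}\label{adm}
\lambda\big((e^\xi g,\,e^{-\xi}g'/\eta)\big)\ge
\ell+\log\frac{\Psi(g')}{\Psi(g)}-A\xi
\qquad\text{for all }g,g'>0,\ \xi\ge0.
\end{equation}
An interval whose endpoints are in the wrong order is understood to be empty.

\begin{lemma}\label{pairs}
The pair $(L,2)$ is admissible for $\lco$, and $(L-\log2,2)$ is admissible for
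$\ldy$. The pair $(m\log2,6/(1-2^m\eta))$ is admissible for $\ldy$ if its second
entry is less than $\eta^{-1}L^{-7}$.
\end{lemma}

\begin{proof}
For the first two pairs take $\Psi(g)=g$. For the third, write
$2^m\eta=e^{-2\delta}$ and let $\Psi(g)$ be the least power of two which is at
least $e^\delta g$. If $\xi<\delta$, the interval in \eqref{adm} contains all
powers of two from $\Psi(g)$ to $2^{m-1}\Psi(g')$, so \eqref{adm} holds even with
$A=0$. If $\xi\ge\delta$, its measure is at least
$\ell+\log(\Psi(g')/\Psi(g))-2\xi-\log6$, so $A=2+2/\delta$ will do. Finally,
$2\delta\ge1-2^m\eta$.
\end{proof}

The main work is a counting estimate for finite sets. Like the weighted sums of
\cite{B}, it rewards each point for its own porous scales. Given a finite set
$F$, we say that $x\in F$ is \emph{porous at scale} $r$ if
$\por(F,x,r)\ge\alpha$, and we set
\[
T(x,t)=\lambda\{r\in(t,1]:x\text{ is porous at scale }r\},\quad
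S(x,t)=\lambda((t,1])-T(x,t).
\]
Note that $T$ does not decrease when other points are removed from $F$.

\begin{proposition}\label{count}
There is $C_*=C_*(d)$ with the following property. Let $(\ell,A)$ be admissible
and put $\sigma=\log2/\ell$ and $s=\sigma+C_*A\eta L^5$. Then there is $M<\infty$
such that
\begin{equation}\label{counteq}
2^{-dN}\sum_{x\in F}e^{(1-s)T(x,2^{-N})}\le M
\end{equation}
whenever $N\ge0$ and $F\subset[0,1)^d$ has at most one point in each cube of side
$2^{-N}$.
\end{proposition}

The case $d=1$ follows from the case $d=2$ applied to
$F\times(2^{-N}\mathbb Z\cap[0,1))$. So we assume $d\ge2$ until the proposition
is proved. Note that $\sigma$ and $s$ are comparable to $1/L$.

Fix a finite set $F\subset[0,1)^d$. Choose $\Lambda\in[L^2,2L^2)$ so that
$h=\Lambda\eta$ is a power of two, and put
\[
b=2^{10},\qquad H=100b,\qquad\rho_j=b^{-j},\qquad h_j=h\rho_j.
\]
A \emph{hole} is an open ball which does not meet $F$. Its \emph{direction} from
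$x\in F$ is the unit vector pointing from $x$ to its centre. Let
$\varphi(x,\rho)$ be the least distance from $x$ to a hole of radius $\rho$. This
is $1$-Lipschitz in $x$ and non-decreasing in $\rho$. If $x$ is porous at scale
$r$, then $B(x,r)$ contains a hole of radius $\alpha r$, and hence
\begin{equation}\label{phi}
\varphi(x,\rho)\le\eta r\quad\text{for all }\rho\le r/4.
\end{equation}
Let $F_0$ be the set of points of $F$ which are porous at some scale in
$(\frac12,1]$, and let
\[
F_j=\{x\in F_0:\varphi(x,\rho_i)\le h_i\text{ for all }1\le i\le j\}.
\]
By \eqref{phi}, $F_1=F_0$.

Next we measure how much the holes near a point disagree. Consider the holes of
radius at least $\rho$ within distance $H\delta$ of $x$. Let
$\vartheta(x,\rho,\delta)\in[0,\frac\pi2]$ be the supremum of the angles between
the lines spanned by two of their directions, or zero if there are no such
holes. Put
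\[
\Theta_j(x)=\sqrt h+\sup_{i\ge0}b^{-2i/3}\vartheta(x,\rho_{j+i},h_j).
\]
Observe that $\Theta_{j+1}\le b^{2/3}\Theta_j$. The first part of the next lemma
is well known; compare \cite{S,JJKS,B}. The other two parts say that holes
rarely disagree.

\begin{lemma}\label{cover}
Let $Q$ be a cube of side $\rho$, and let $0<\delta\le\rho$ and $t>0$.
\begin{enumerate}
\item The set $\{x\in F\cap Q:\varphi(x,\rho)\le H\delta\}$ can be covered by
$C(\rho/\delta)^{d-1}$ balls of radius $\delta$.
\item The set $\{x\in F\cap Q:\vartheta(x,\rho,\delta)>t\}$ can be covered by
$Ct^{-2}(\rho/\delta)^{d-2}$ balls of radius $\delta$.
\item If $\rho=\rho_j$, the set $\{x\in F_j\cap Q:\Theta_j(x)>t\}$ can be covered
by $Ct^{-2}h^{2-d}$ balls of radius $h_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) we rescale so that $\rho=1$, and we bound the cardinality of a
$\delta$-separated subset $Y$ of the set in question. If $n$ is the direction from
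$x$ of a hole of radius at least $1$ within distance $H\delta$ of $x$, then
\begin{equation}\label{support}
(y-x)\cdot n\le C(\delta+|y-x|^2)\quad\text{for all }y\in F.
\end{equation}
Choose such a direction $n(x)$ for each $x\in Y$. After splitting $Y$ into
boundedly many parts and rotating, we may assume that $Y$ has small diameter and
that every $n(x)$ is within $\frac1{10}$ of $e_d$. Write $x=(\bar x,x_d)$. By
\eqref{support} there are bounded vectors $\xi_x\in\R^{d-1}$ such that the
function
\[
f(v)=\min_{x\in Y}\big(x_d+\xi_x\cdot(v-\bar x)+C|v-\bar x|^2\big)
\]
satisfies $|f(\bar y)-y_d|\lesssim\delta$ for all $y\in Y$. On bounded sets $f$ has
a bounded Lipschitz constant, and $f(v)-C|v|^2$ is concave. Hence the balls
$B(\bar x,\delta)\subset\R^{d-1}$, $x\in Y$, have bounded overlap, and their union
$V$ has measure $|V|\gtrsim\delta^{d-1}\#Y$. This proves (1).

For (2), put $P(v)=(v,f(v))$. Let $v\in B(\bar x,\delta)$ be a point where $f$ is
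differentiable. Of two holes witnessing $\vartheta(x,1,\delta)>t$, one has a
direction $n$ which makes an angle at least $t/2$ with the normal line of the
graph at $P(v)$. Thus $\pm\,n\cdot\partial_iP(v)\ge ct$ for some $i$ and some
sign, while \eqref{support} gives
\[
n\cdot(P(v')-P(v))\lesssim\delta+|v'-v|^2\quad\text{for all }v'\in V.
\]
Let $V'$ be the part of $V$ corresponding to a given $i$ and a given sign, say
$+$. On the relevant bounded part of a line parallel to $e_i$, the derivative
$\partial_if$ has bounded variation. So this part splits into $O(1/t)$ intervals
of length at most $c't$, in the interior of each of which $\partial_if$
oscillates by at most $ct/2$. If $v$ and $v+ue_i$, $u>0$, are points of $V'$ in the
interior of one interval, then $ctu/2\lesssim\delta+u^2$. For small $c'$ this
forces $u\lesssim\delta/t$. Therefore each line meets $V'$ in length
$O(\delta/t^2)$, so $|V|\lesssim\delta/t^2$, and (2) follows.

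If $t\le2\sqrt h$, then (3) follows from (1). Otherwise $\Theta_j(x)>t$ implies
that $\vartheta(x,\rho_{j+i},h_j)>b^{2i/3}t/2$ for some $i$, and necessarily
$b^i\lesssim h^{-3/4}$, so that $\rho_{j+i}\ge h_j$. By (1), $F_j\cap Q$ meets
$O(b^{i(d-1)})$ cubes of side $\rho_{j+i}$. Applying (2) in each of them, we need
at most
\[
C\sum_{i\ge0}b^{i(d-1)}b^{-4i/3}t^{-2}(b^{-i}/h)^{d-2}\lesssim t^{-2}h^{2-d}
\]
balls.
\end{proof}

For a parameter $\beta\ge0$, define
\[
w(x,t)=t^\beta e^{-S(x,t)/10},\qquad
P_j=\rho_j^{d-1+\sigma}\sum_Q\max_{x\in F_j\cap Q}w(x,\rho_j),
\]
where the sum is over the cubes of side $\rho_j$ which meet $F_j$. The weight $w$
is non-decreasing in $t$. Let $K\ge b^5$ be a constant depending only on $d$, to be
fixed in Lemma \ref{fibre}. A set $X\subset F$, with an integer $n(x)\ge1$
attached to each of its points, is called \emph{terminal} if
\begin{itemize}
\item[(X1)] $x\in F_{n(x)}$ for all $x\in X$;
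\item[(X2)] $|x-x'|\ge h_{n+1}/2$ for distinct $x,x'\in X$, where
$n=\min\{n(x),n(x')\}$;
\item[(X3)] for each $x\in X$ and $n=n(x)$, either
$\varphi(x,\rho_{n+2})\le h_{n+2}$, or there is $R\in[Kh_n,\rho_n]$ with
$\varphi(x,R)\le h_{n+2}$ and $\vartheta(x,R,h_n)\le\frac1{100}$.
\end{itemize}
The integers $n(x)$ are allowed to vary because different points stop being
porous at different scales. The following estimate is the heart of the proof.

\begin{lemma}\label{key}
Every terminal set $X$ satisfies
\[
\sum_{x\in X}h_{n(x)}^{d-1+\sigma}w(x,h_{n(x)})\lesssim
L\Big(1+AhL^2\sum_{j\le\max n(x)}P_j\Big).
\]
\end{lemma}

To prove it, we arrange the points of $X$ into a continuum of finite trees, which
play the role of the fibres. We describe the vertices first.

For each $x\in F_j$, $j\ge1$, choose the centre $z_j(x)$ of a hole of radius
$\rho_j$ within distance $h_j$ of $x$, and let $Z_j$ be the set of these centres.
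Let $\Sigma_j$ be the set of points $y$ with $\dist(y,Z_j)=\rho_j-h_j$ which have
a unique nearest point $z(y)\in Z_j$. A \emph{surface vertex} of level $j$ is a
point $y\in\Sigma_j$ together with a \emph{type} $e\in\{+,-\}$. Its normal is
$\nu(y)=e\,(z(y)-y)/|z(y)-y|$. For each $x\in X$ with $n(x)=j$, take the
$(d-1)$-dimensional disc with centre $x$ and radius $h_j/b^2$ which is orthogonal
to $z_j(x)-x$. Its points are the \emph{end vertices} of level $j+1$ with
\emph{leaf} $x$, and their normal $\nu$ is the direction of $z_j(x)-x$. The discs
and the two copies of each $\Sigma_j$ are regarded as disjoint, and each carries
the measure $\mathcal H^{d-1}$.

For $y,y'\in\Sigma_j$ we have $(y'-y)\cdot(z(y)-y)\le|y'-y|^2/2$. So in any ball
of radius $\rho_j$ the set $\Sigma_j$ is covered by boundedly many graphs with
bounded Lipschitz constants. Together with (X2), this shows that
\begin{equation}\label{area}
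\text{the vertices of level $j+1$ in a ball of radius $h_j$ have measure }
O(h_j^{d-1}).
\end{equation}

We define the edges by descending induction on the level. Let $V_{j+1}$ consist
of the end vertices of level $j+1$ and those surface vertices of level $j+1$
which have been given a child. We maintain the property that
\begin{equation}\label{near}
|x-y|\le13h_i\quad\text{if $y\in V_i$ and $x$ is a leaf below $y$.}
\end{equation}
Let $j\ge1$ and $y\in V_{j+1}$. Any leaf $x$ below $y$ belongs to $F_j$ and
satisfies $|x-y|\le h_j/50$. Put
\[
\Theta(y)=\max\{\Theta_j(x):x\in F_j,\ |x-y|\le40h_j\}.
\]
If $\Theta(y)>c_0/L$, we \emph{cut} $y$, which means that it gets no parent. The
small constant $c_0$ is chosen below.

Suppose that $\Theta(y)\le c_0/L$. The line $\R\nu(y)$ points to the centre of a
hole of radius at least $\rho_{j+1}$ within distance $h_j$ of $x$. Moving the
viewpoint by $O(h_j)$ changes directions by $O(h)$. Thus the definition of
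$\Theta_j(x)$ shows that the direction from any point of $B(y,50h_j)$ to any
$z\in Z_j\cap B(y,\rho_j+50h_j)$ is within $C\Theta(y)$ of $\nu(y)$ or of
$-\nu(y)$. Let
\[
Z^\pm=\{z\in Z_j:\pm(z-y)\cdot\nu(y)>0\},\quad
a^\pm(u)=\min\{\dist(u,Z^\pm)-\rho_j,\,40h_j\}.
\]
Then $-h_j/50\le\min\{a^+(y),a^-(y)\}\le1.02h_j$. Let $\tau_j\in[10h_j,11h_j]$ be a
threshold, which will be chosen by averaging. We also cut $y$ if
\begin{equation}\label{seam}
|a^+(y)+a^-(y)-\tau_j|\le C_1\Theta(y)^2h_j,
\end{equation}
where $C_1$ is fixed in Lemma \ref{split}. If $y$ has not been cut, set
\[
e=+\ \text{ if }a^+(y)\le a^-(y)\text{ or }a^+(y)+a^-(y)\le\tau_j,
\qquad e=-\ \text{ otherwise}.
\]
In other words, where the set is a thin layer between two holes we always use the
hole in the direction $\nu(y)$, and elsewhere we use the nearer hole.

Let $z$ be the first point of $Z^e$ nearest to $y$, in some fixed ordering of
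$Z_j$, and move $y$ towards $z$ until its distance from $z$ is $\rho_j-h_j$. The
displacement is positive and at most $12.02h_j$. After it, $z$ is the unique
nearest point of $Z^e$, and the distances to the nearby points of $Z^{-e}$ have
increased. So we have arrived at a point of $\Sigma_j$. This point, with type $e$,
is the \emph{parent} $\pi(y)$. Property \eqref{near} persists, the vertex $y$ lies
on the line $\pi(y)+\R\nu(\pi(y))$, and
\begin{equation}\label{turn}
|\nu(\pi(y))-\nu(y)|\lesssim\Theta(y).
\end{equation}
We fix $c_0$ so small that $\nu$ turns by less than $\frac1{200}$ along any path
with at most $L$ edges. The map $\pi$ is piecewise a radial projection. Since
$\Theta(y)^2\ge h$, its Jacobian satisfies
\begin{equation}\label{jac}
J(y)=|\nu(y)\cdot\nu(\pi(y))|\Big(\frac{\rho_j-h_j}{|y-z|}\Big)^{d-1}
\ge1-C\Theta(y)^2.
\end{equation}

The next lemma shows that paths which separate lead to points which are really
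apart, and that these points lie nearly on the normal line. In particular, no
piece of the set is counted twice in one tree.

\begin{lemma}\label{split}
Let $C_1$ be large enough. Suppose that two distinct end vertices, with leaves
$x$ and $x'$, have first common ancestor $v$ of level $j$. Then
\begin{gather}
h_j/(2b)\le|x-x'|\le26h_j,\label{sep}\\
\dist\big(x,v+\R\nu(v)\big)\le C\Theta_j(x)h_j+h_{n(x)}/b^2.\label{lat}
\end{gather}
Moreover, every vertex has finitely many children.
\end{lemma}

\begin{proof}
Let $v=y_j,y_{j+1},\dots,y_{n(x)+1}$ be the path to the end vertex with leaf $x$.
The vector $y_{i+1}-y_i$ has length at most $13h_i$. It is parallel to $\nu(y_i)$,
which up to sign points to the centre of a hole of radius $\rho_i$ within distance
$13h_i$ of $x$. Hence its angle with $\R\nu(v)$ is
$O(b^{2(i-j)/3}\Theta_j(x))$. Summing over $i$ gives \eqref{lat}. The upper bound
in \eqref{sep} follows from \eqref{near}.

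The children of $v$ lie on $v+\R\nu(v)$ within $13h_j$ of $v$, and their normals
are close to $\nu(v)$. So each disc contains at most one child. There is also at
most one surface child of each type, for otherwise one of them would be at
distance less than $\rho_{j+1}-h_{j+1}$ from the centre belonging to the other. If
one of the two children on the paths to $x$ and $x'$ is an end vertex, then
$x\ne x'$ and $\min\{n(x),n(x')\}=j$, and \eqref{sep} follows from (X2).

In the remaining case these children are surface vertices $y^+$ and $y^-$ of level
$k=j+1$ and of types $+$ and $-$. Let $u^\pm$ be their children on the two paths,
and say that $x$ is below $u^+$. If $|u^+-u^-|>h_k$, then $|x-x'|\ge h_k/2$ by
\eqref{near}, as required. We show that $|u^+-u^-|\le h_k$ is impossible.

Assume this inequality, and write $\Theta=\Theta(u^+)\ge\Theta_k(x)$. The centres
belonging to $v$, $y^+$ and $y^-$, and those points of $Z_k$ which affect $a^\pm$ on
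the segment $[u^+,u^-]$, are all centres of holes of radius at least $\rho_k$
within distance $Hh_k$ of $x$. Thus all the corresponding directions are within
$C\Theta$ of $\pm\nu(v)$. By \eqref{turn}, both $\nu(u^+)$ and $\nu(u^-)$ are close
to $\nu(v)$, so $u^+$ and $u^-$ define the same functions $a^\pm$ on the segment.

Since $y^-$ has type $-$, we have $(a^++a^-)(u^-)>\tau_k$ and
$a^-(u^-)\le1.02h_k$. Hence $a^+(u^+)>7h_k$, and so $a^+(u^+)>a^-(u^+)$. Since $y^+$
has type $+$, it follows that $(a^++a^-)(u^+)\le\tau_k$. In particular,
$a^\pm\le13h_k$ on the segment. There the derivative of $a^++a^-$ is piecewise
given by $-(n^++n^-)$, where $n^\pm$ are unit vectors within $C\Theta$ of
$\pm\nu(v)$. The component of $n^++n^-$ along $\nu(v)$ is $O(\Theta^2)$, and its
orthogonal component is $O(\Theta)$. The component of $u^+-u^-$ orthogonal to
$\nu(v)$ is $O(\Theta h_k)$, because $y^+-y^-$ is parallel to $\nu(v)$. Therefore
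$a^++a^-$ changes by $O(\Theta^2h_k)$ along the segment. As it passes the value
$\tau_k$, the vertex $u^+$ satisfies \eqref{seam} if $C_1$ is large. Then $u^+$ was
cut, a contradiction.
\end{proof}

We now estimate a single tree. Define a function $f$ on the vertices by
\[
f(y)=\sigma h_{n(x)}^\sigma w(x,h_{n(x)})\quad
\text{if $y$ is an end vertex with leaf $x$},
\]
and, for a surface vertex $v$,
\[
f(v)=\sum_{\pi(y)=v}\kappa(y)f(y),\qquad\kappa(y)=\exp(-C_2A\Theta(y)^2).
\]
The factors $\kappa$ pay for the bending of the fibre.

\begin{lemma}\label{fibre}
If $K$ and $C_2$ are large enough, then for every choice of the thresholds, every
$j\ge1$ and every $y\in V_{j+1}$,
\[
f(y)\lesssim\rho_j^\sigma\max\{w(x,\rho_j):x\text{ is a leaf below }y\}.
\]
Moreover, $f\lesssim1$ on $V_1$.
\end{lemma}

\begin{proof}
We work in the tree below a fixed vertex. A \emph{fork} is a vertex with at least
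two children, and its \emph{branches} are the subtrees starting at these
children. The constants in this proof do not depend on $K$ or $C_2$.

\emph{The shape of the tree.} We begin with an observation. Let $x$ be a leaf below
a vertex $v$ of level $i$. Suppose that $x_1,x_2\in F$ are at distances in
$[h_i/(2b),R]$ from $x$, in directions within angle $\frac1{20}$ of $\nu(v)$ and
$-\nu(v)$, respectively. Then
\begin{equation}\label{between}
R>Kh_i/b,\qquad\text{and}\qquad R>\rho_{i+2}\ \text{ if }n(x)\ge i+2.
\end{equation}
To see this, use (X1) if $n(x)\ge i+2$ and (X3) otherwise. We obtain a hole within
distance $h_{i+2}$ of $x$ whose direction is within $\frac1{20}$ of $\pm\nu(v)$. Its
radius is at least $Kh_i/b$, and it is $\rho_{i+2}$ in the first case. By the law
of cosines, a hole of radius $\rho$ within distance $\delta$ of $x$ contains every
point whose distance from $x$ lies in $[4\delta,\rho]$ and whose direction is
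within $\frac1{10}$ of that of the hole. Since the hole contains neither $x_1$ nor
$x_2$, \eqref{between} follows.

By Lemma \ref{split}, the difference of leaves in different branches of a fork
$v$ makes an angle less than $\frac1{200}$ with $\R\nu(v)$. Let $v'$ be a fork of
level $k$ below a fork $v$ of level $j$, where $k-j\le L$. Take leaves from two
branches of $v'$ and one from another branch of $v$. All three differences make an
angle less than $\frac1{100}$ with $\R\nu(v)$ and with $\R\nu(v')$, so one of the
leaves lies between the other two. Apply \eqref{between} to it with $R=26h_j$, at
$v'$ if it is below $v'$ and at $v$ otherwise. This gives
\begin{equation}\label{ratio}
h_k\le26bh_j/K,
\end{equation}
which is also trivially true if $k-j>L$. The same argument with $v'=v$ shows that
every fork has exactly two branches.

Let $g(v)$ be the distance between the sets of leaves of the two branches of $v$.
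By \eqref{sep} and \eqref{ratio}, $g(v)$ is comparable to $h_j$, and each of the two
sets has diameter at most $g(v)/2$. It follows that, for $v$ and $v'$ as above with
$k-j\le L$, all leaves of one branch of $v'$ lie between the other branch of $v'$
and the other branch of $v$. We call it the \emph{inner} branch of $v'$.

Let $\mathcal B$ be a branch of a fork $v$ of level $j$. Let $k$ be the level of
the first fork $v'$ in $\mathcal B$, or put $k=n(x)$ if $\mathcal B$ has a single
leaf $x$. We call $\mathcal B$ \emph{long} if $h_k\le26b^2hh_j$ and \emph{short}
otherwise. A fork is \emph{regular} if both of its branches are long. If
$\mathcal B$ is short and contains a fork $v'$, then the second part of
\eqref{between} shows that all leaves of the inner branch of $v'$ have
$n(x)\le k+1$. By \eqref{ratio}, this inner branch has only one leaf.

\emph{The induction.} Let $y$ be the first vertex of $\mathcal B$, and put
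\[
W(\mathcal B)=\max_{x\text{ leaf of }\mathcal B}w(x,\Lambda^2h_j),\qquad
u(\mathcal B)=\frac{2\kappa(y)f(y)}{W(\mathcal B)\Psi(g(v))^\sigma}.
\]
We claim that
\begin{equation}\label{claim}
u(\mathcal B)\le
\begin{cases}
e^{10\sigma}&\text{always},\\
e^{-40\sigma}&\text{if $\mathcal B$ is short},\\
1&\text{if $v$ is regular}.
\end{cases}
\end{equation}
The first bound, applied at the first fork below the given vertex, proves the
lemma. If there is no fork, the lemma is obvious.

We prove \eqref{claim} by induction on the number of leaves. If $\mathcal B$ has one
leaf, then $u(\mathcal B)\le3\sigma$, which suffices. Otherwise, let
$\mathcal B_1$ and $\mathcal B_2$ be the branches of $v'$, with $\mathcal B_1$ the
inner one if $k-j\le L$. Write $g=g(v)$, $g'=g(v')$ and
$\zeta=\ell+\log(\Psi(g')/\Psi(g))$. Let $\Gamma$ be the set of vertices on the path
from $y$ to $v'$, both included. Since $e^{\sigma\ell}=2$,
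\begin{equation}\label{rec}
u(\mathcal B)=e^{\sigma\zeta}\,
\frac{u(\mathcal B_1)W(\mathcal B_1)+u(\mathcal B_2)W(\mathcal B_2)}
{2W(\mathcal B)}\prod_{y'\in\Gamma}\kappa(y'),
\end{equation}
and $W(\mathcal B_i)\le W(\mathcal B)$. If $\mathcal B$ is short, then \eqref{ratio}
gives
\[
u(\mathcal B)\le(C/K)^\sigma(e^{10\sigma}+3\sigma)\le e^{-40\sigma},
\]
provided that $K$ is large. This fixes $K$.

\emph{Long branches.} Let $\mathcal B$ be long. Then $g'\lesssim hg$ and
$\zeta\le\log(C\Lambda)$. We will show that
\begin{equation}\label{penalty}
W(\mathcal B_1)\le e^{-(\zeta-t)_+/10}\,W(\mathcal B)
\end{equation}
with $t=10$, and also with some $0\le t\lesssim AL\sum_\Gamma\Theta^2$ if both $v$
and $v'$ are regular. We may assume that $\zeta>0$, which implies $k-j\le L$.

Take leaves $x$ of $\mathcal B_1$, $x_2$ of $\mathcal B_2$ and $x_1$ of the other
branch of $v$. For $\xi\ge0$, consider the interval
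\[
I_\xi=(e^\xi g,\,e^{-\xi}g'/\eta)\subset(\Lambda^2h_k,\Lambda^2h_j].
\]
Suppose that $x$ is porous at a scale $R\in I_\xi$. The corresponding hole has
radius $\alpha R\ge\rho_{k+4}$ and is within distance $\eta R\le26h_k$ of $x$. So
its direction is within $C\Theta_k(x)$ of $\pm\nu(v')$. As $x$ lies between $x_1$
and $x_2$, one of these points is seen from $x$ at an angle $\omega\le\frac1{10}$
from the direction of the hole. Let $r$ be its distance from $x$, and let
$D\in[\alpha R,(1-\alpha)R]$ be the distance from $x$ to the centre of the hole.
The point is not in the hole, so
$2rD\cos\omega\le r^2+D^2-\alpha^2R^2\le r^2+\eta R^2$. Hence
\begin{equation}\label{cos}
(1-\eta)\cos\omega\le\frac rR+\frac{\eta R}r.
\end{equation}
Here $r\in[g,2g]$ or $r\in[g',2g']$. In both cases the right-hand side is at most
$2e^{-\xi}+Ch$, which is impossible for $\xi=2$. Thus no leaf of $\mathcal B_1$ is
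porous at any scale in $I_2$. Since $\lambda(I_2)\ge\zeta-10$, we have
\eqref{penalty} with $t=10$.

If $v$ and $v'$ are regular, then the leaves of each of their branches form a set
of diameter $O(hg)$ or $O(hg')$, respectively. So the right-hand side of
\eqref{cos} is at most $e^{-\xi}+Ch$. Moreover, the last term of \eqref{lat} is now
$O(hh_j)$ at $v$ and $O(hh_k)$ at $v'$. Combining \eqref{lat}, \eqref{turn} and
$\Theta_k\le b^{2/3}\Theta_{k-1}$, we get $\omega\lesssim\sum_\Gamma\Theta$, and so
$\omega^2\lesssim L\sum_\Gamma\Theta^2$. Therefore \eqref{cos} is impossible for
$\xi=CL\sum_\Gamma\Theta^2$ with $C$ large. By \eqref{adm}, we obtain
\eqref{penalty} with $t=A\xi$.

Finally, for $u_1,u_2\in[\frac12,2]$, $t\ge0$ and $\zeta\le\log(C\Lambda)$, we have
\[
e^{\sigma\zeta}\big(u_1e^{-(\zeta-t)_+/10}+u_2\big)\le e^{\sigma t}(u_1+u_2).
\]
This is clear for $\zeta\le t$. For larger $\zeta$ the left-hand side is decreasing,
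because $4\sigma<(C\Lambda)^{-1/10}/20$. We insert this and \eqref{penalty} into
\eqref{rec}. If $v'$ is not regular, one of its branches is short, and
\[
u(\mathcal B)\le e^{10\sigma}(e^{10\sigma}+e^{-40\sigma})/2\le1.
\]
If $v'$ is regular, then $u(\mathcal B)\le e^{\sigma t}\prod_\Gamma\kappa$. This is
at most $e^{10\sigma}$. If $v$ is regular too, we may take
$\sigma t\lesssim A\sum_\Gamma\Theta^2$, and then $u(\mathcal B)\le1$ for large $C_2$.
This proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
By the area formula and \eqref{jac}, the integral of $f$ over the surface vertices
of $V_j$ is at least $\int_{V_{j+1}}f-\mathcal E_j$, where
\[
\mathcal E_j=\int_{V_{j+1}}\big(\mathbf 1_{\{\text{cut}\}}+CA\Theta^2\big)f\,
d\mathcal H^{d-1}.
\]
Summing over $j$, and using $\int_{V_1}f\lesssim1$, we obtain
\[
\sigma\sum_{x\in X}h_{n(x)}^{d-1+\sigma}w(x,h_{n(x)})\lesssim
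1+\sum_{j\le\max n(x)}\mathcal E_j.
\]
It remains to choose the thresholds so that $\mathcal E_j\lesssim AhL^2P_j$.

The set $V_{j+1}$ and the values of $f$ on it are determined before $\tau_j$ is
chosen. For each $y$, condition \eqref{seam} holds for a proportion at most
$2C_1\Theta(y)^2$ of the possible values of $\tau_j$. So we can choose $\tau_j$
such that
\[
\mathcal E_j\lesssim\int_{V_{j+1}}
\big(\mathbf 1_{\{\Theta>c_0/L\}}+A\Theta^2\big)f\,d\mathcal H^{d-1}.
\]
Let $Q$ be a cube of side $\rho_j$. By Lemma \ref{cover}(3) and \eqref{area}, the
vertices of $V_{j+1}$ within distance $h_j$ of $Q$ at which $\Theta>t$ have measure
$O(h\rho_j^{d-1}/t^2)$. Since $\sqrt h\le\Theta\le2$, the integral of
$\mathbf 1_{\{\Theta>c_0/L\}}+A\Theta^2$ over the vertices near $Q$ is
$O((L^2+AL)h\rho_j^{d-1})$. Lemma \ref{fibre} now gives
$\mathcal E_j\lesssim AhL^2P_j$.
\end{proof}

Lemma \ref{key} can be fed back into itself. This is how the constant $C_*$ is
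determined.

\begin{lemma}\label{decay}
If $C_*$ is large enough and $\beta=s-\sigma=C_*A\eta L^5$, then $P_j\lesssim L$ for
all $j$, $\sum_jP_j\lesssim1/(AhL^2)$, and every terminal set satisfies
\begin{equation}\label{terminal}
\sum_{x\in X}h_{n(x)}^{d-1+s}e^{-S(x,h_{n(x)})/10}\lesssim L.
\end{equation}
\end{lemma}

\begin{proof}
First take $\beta=0$. If $\rho_i>h_1$, then $P_i\lesssim1$ by Lemma \ref{cover}(1).
Otherwise choose $n$ with $\rho_i\le h_n<b\rho_i$, so that $n+2\le i$. In each cube
of side $\rho_i$ meeting $F_i$, take a point of $F_i$ which maximizes
$w(\cdot,\rho_i)$. These points split into $2^d$ sets, each of which is
$\rho_i$-separated and hence terminal with $n(x)=n$. Lemma \ref{key} gives
\[
P_i\le CL+CAhL^3\sum_{j<i}P_j,\qquad\text{whence}\qquad P_i\le CL(1+CAhL^3)^i.
\]
Passing to $\beta=C_*A\eta L^5\ge C_*AhL^3/2$ multiplies $P_i$ by $b^{-\beta i}$. For
large $C_*$ we get $P_i\lesssim L\exp(-AhL^3i)$. This proves the first two claims,
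and then \eqref{terminal} follows from Lemma \ref{key}.
\end{proof}

So far we have followed each point only as long as it stays in the sets $F_j$. It
remains to restart the count for the points which drop out. Such a point has
missed many porous scales, and this pays for the restart.

\begin{proof}[Proof of Proposition \ref{count}]
Let $\beta=s-\sigma$. Fix $N\ge1$, and let $M$ be the least constant for which
\eqref{counteq} holds for all smaller values of $N$ and all $F$. The
\emph{contribution} of a subset of $F$ is its part of the left-hand side of
\eqref{counteq}. By rescaling, a set $E\subset F$ contained in a cube of side
$t\in[2^{-N},1)$ contributes at most
\begin{equation}\label{restart}
Mt^{d-1+s}\max_{x\in E}e^{-(1-s)S(x,t)}.
\end{equation}
We first show that
\begin{equation}\label{Fzero}
\text{the contribution of $F_0$ is }O(L+L^{-2/5}M).
\end{equation}
If $2^{-N}>h_1$, then $\#F_0\lesssim2^{(d-1)N}$ by Lemma \ref{cover}(1), and the
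contribution is $O(1)$. Otherwise let $n_0$ be the largest integer with
$h_{n_0}\ge2^{-N}$. Each cube of side $\rho_{n_0}$ contains $O(h^{1-d})$ points of
$F_{n_0}$, so $F_{n_0}$ contributes $O(P_{n_0})=O(L)$. The other points of $F_0$ lie
in the sets $E_n=F_n\setminus F_{n+1}$, $1\le n<n_0$. Let $E_n'$ consist of the
points of $E_n$ which violate (X3) with $n(x)=n$.

For $x\in E_n'$, let $r(x)$ be the largest scale in $[4Kh_n,\rho_{n+2}]$ at which $x$
is porous, or $4Kh_n$ if there is none. In the former case, \eqref{phi} and the
failure of (X3) give $\vartheta(x,r(x)/4,h_n)>\frac1{100}$. Fix a cube $Q$ of side
$\rho_n$ and a power of two $t$, and consider the points of $E'_n\cap Q$ with
$t\le r(x)<2t$. By parts (1) and (2) of Lemma \ref{cover}, they meet at most
\[
C(\rho_n/t)^{d-1}(t/h_n)^{d-2}=Ch^{1-d}h_n/t
\]
cubes of side $h_n$. For the points with no porous scale in the given range, $t$ is
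comparable to $h_n$ and part (1) alone gives this bound. None of these points is
porous at a scale in $(2t,\rho_{n+2}]$. Since $h^{-s}\lesssim1$, they satisfy
\[
e^{-(1-s)S(x,h_n)}\lesssim(t/\rho_n)\,e^{-S(x,\rho_n)/10}.
\]
By \eqref{restart}, they contribute at most
$CMh\rho_n^{d-1+\sigma}\max_{F_n\cap Q}w(\cdot,\rho_n)$. There are $O(L)$ values of
$t$. So all the sets $E_n'$ together contribute
$O(MhL\sum_nP_n)=O(M/L)$, by Lemma \ref{decay}.

Next, in each cube of side $h_n$ which meets $E_n\setminus E_n'$, choose a point $x$
of this set minimizing $S(x,h_n)$, and put $n(x)=n$. Split the chosen points into
$2^d$ classes, in each of which the points with the same $n$ are $h_n$-separated.
Let $Y$ be one class. It satisfies (X1) and (X3), and we obtain (X2) by passing to
a random subset. For $x\in Y$, let
\[
\mathcal J(x)=\{j:2\le j\le n(x)+1,\ \varphi(x,\rho_j)>h_j/2\}.
\]
This set contains $n(x)+1$. If $j\in\mathcal J(x)$, then \eqref{phi} shows that $x$
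is not porous at any scale in $[4\rho_j,\Lambda\rho_j/2]$, and also that
$\Lambda\rho_j/2<1$, because $x\in F_0$. The intervals $(4\rho_j,4\rho_{j-1}]$ are
disjoint. Hence $S=S(x,h_{n(x)})$ satisfies both $S\ge\log\Lambda-C$ and
$S\ge\#\mathcal J(x)\log b$. As $s\le\frac1{10}$ and $\Lambda\ge L^2$, this gives
\begin{equation}\label{gain}
e^{-(1-s)S}\le e^{-7S/10}e^{-S/10}e^{-S/10}\lesssim
L^{-7/5}\,2^{-\#\mathcal J(x)}e^{-S/10}.
\end{equation}
Let $\mathcal I$ contain each integer independently with probability $\frac12$, and
let
\[
X=\{x\in Y:\mathcal J(x)\cap\mathcal I=\{n(x)+1\}\}.
\]
Then $x\in X$ with probability $2^{-\#\mathcal J(x)}$. If $x,x'\in X$ and
$n=n(x)<n(x')$, then $\varphi(x,\rho_{n+1})>h_{n+1}$ and
$\varphi(x',\rho_{n+1})\le h_{n+1}/2$, so $|x-x'|\ge h_{n+1}/2$. Thus $X$ is
terminal. Take the expectation in \eqref{terminal}, and use \eqref{restart} and
\eqref{gain}. We find that the sets $E_n\setminus E_n'$ together contribute
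$O(L^{-2/5}M)$. This proves \eqref{Fzero}.

Now consider all of $F$. The points which are porous at no scale in $(2^{-N},1]$
contribute at most $1$. For any other point $x$, let $k\ge0$ be least such that $x$
is porous at a scale in $(2^{-k-1},2^{-k}]$, and assign $x$ to the cube $Q$ of side
$2^{-k}$ which contains it. By \eqref{Fzero}, applied to a rescaled copy of
$F\cap Q$, the points assigned to $Q$ contribute $O(|Q|(L+L^{-2/5}M))$. Within
distance $2^{1-k}$ of $Q$ there is a ball of radius $2^{-k-4}$ on which the distance
to $F$ is comparable to $2^{-k}$. These balls have bounded overlap, so
$\sum|Q|\lesssim1$. The left-hand side of \eqref{counteq} is therefore at most
$CL+CL^{-2/5}M\le CL+M/2$. By induction on $N$, the proposition holds with $M=2CL$.
\end{proof}

In the passage from finite sets to measures we borrow from \cite{Sh1,SSS} the use
of a random translation and of the abundance of doubling scales.

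\begin{proof}[Proof of Theorem \ref{upper}]
If $\eta$ is bounded away from zero, the claims are trivial for large $C$. If
$6/(1-2^m\eta)\ge\eta^{-1}L^{-7}$, the first bound in the minimum follows from the
second after enlarging $C$, since their main terms differ by $O(L^{-2})$. In all
other cases Lemma \ref{pairs} applies to $\alpha$ and to every slightly smaller
$\alpha'$. Let $s$ and $M$ be given by Proposition \ref{count} for such an
$\alpha'$. It suffices to prove the bound $d-p+ps$, and then to let
$\alpha'\uparrow\alpha$.

Fix a large $N$ with $\sqrt d\,2^{-N}<\alpha-\alpha'$, and a large number $U$. Put
$r_k=2^{-kN}$, and let $Q_k(x)$ be the cube of side $r_k$ containing $x$. By Borel's
theorem on normal numbers and Fubini's theorem, we may translate $\mu$ so that the
coordinates of $\mu$-almost every point are normal in base $2^N$. We consider
points of $[0,1)^d$; the other unit cubes are treated in the same way. Call $k$
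\emph{good} for $x$ if
\[
B(x,r_{k+3})\subset Q_{k+2}(x)\quad\text{and}\quad
\mu(B(x,r_{k-1}))<U\mu(B(x,r_{k+3})).
\]
For almost every $x$, the first condition fails for a set of $k$ of upper density
at most $2d2^{-N}$. By telescoping and $\dimloc\mu(x)\le d$, the second fails with
upper density at most $4dN\log2/\log U$. Let $\theta$ be the sum of these two
numbers.

For a cube $Q$ of side $r_k$, let $E_Q$ be the union of its subcubes of side
$r_{k+2}$ whose measure exceeds $\mu(Q)/U$. For a subcube $Q'$ of side $r_{k+1}$, put
\[
t(Q')=\sup_{x\in E_Q\cap Q'}\lambda\{r\in(r_{k+1},r_k]:\por(E_Q,x,r)\ge\alpha'\},
\]
with $\sup\emptyset=0$. Applying Proposition \ref{count} to nearly extremal points,
we get $\sum_{Q'}e^{(1-s)t(Q')}\le(M+1)2^{dN}$. Define $\psi([0,1)^d)=1$ and
\[
\psi(Q')=\psi(Q)\,\frac{e^{(1-s)t(Q')}}{(M+1)2^{dN}}.
\]
The values of $\psi$ on the cubes of each generation sum to at most $1$. So the
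cubes of side $r_n$ with $\mu(Q)<n^{-2}\psi(Q)$ have total measure at most $n^{-2}$.
By the Borel--Cantelli lemma, for almost every $x$ and all large $n$,
\begin{equation}\label{mass}
-\log\mu(Q_n(x))\le2\log n+n\log\big((M+1)2^{dN}\big)
-(1-s)\sum_{k=1}^nt(Q_k(x)).
\end{equation}

Let $k$ be good for $x$, and write $Q=Q_k(x)$. Since $Q\subset B(x,r_{k-1})$, we have
$x\in E_Q$. Suppose that $r\in(r_{k+1},r_k]$ and
$\por(\mu,x,r,U^{-2})\ge\alpha$. Then $B(x,r)$ contains balls of radius arbitrarily
close to $\alpha r$ and of measure at most $U^{-2}\mu(B(x,r))\le\mu(Q)/U$. Such a ball
contains none of the cubes forming $E_Q$. Reducing its radius by
$\sqrt d\,r_{k+2}$, we see that $\por(E_Q,x,r)\ge\alpha'$. Hence, at almost every
point where $\mu$ is mean $(\alpha,p)$-porous,
\[
\liminf_{n\to\infty}\frac1{nN\log2}\sum_{k=1}^nt(Q_k(x))\ge p-\theta.
\]
As $Q_n(x)\subset B(x,r_{n-1})$, inequality \eqref{mass} yields
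\[
\dimloc\mu(x)\le d+\frac{\log(M+1)}{N\log2}-(1-s)(p-\theta).
\]
Letting $U\to\infty$ and then $N\to\infty$ proves the claim for measures.

Let $E$ be a mean $(\alpha,p)$-porous set and let $p'<p$. Then $E$ is a countable
union of subsets of unit cubes, on each of which the porous scales in $(2^{-N},1]$
have $\lambda$-measure at least $p'N\log2$ for all $N$ beyond a fixed one. By
Proposition \ref{count}, each of these subsets has upper box dimension at most
$d-(1-s)p'$. This gives the bound for $\dimp E$. Finally, an $\alpha$-porous set is
mean $(\alpha',1)$-porous with respect to $\lco$ for every $\alpha'<\alpha$, which
gives the bound for $\Delta_d(\alpha)$.
\end{proof}

\section{Products of Cantor sets and cubes are not extremal}\label{examples}

We now show that the main terms in Theorem \ref{upper} cannot be lowered, and that
for $d\ge2$ a remainder of size $\eta^{1+o(1)}$ is really present. The product of a
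Cantor set and a segment is built by repeatedly replacing a strip with two thinner
ones. We do the same, but make the new strips slightly wavy. Waves of slope about
$\sqrt\eta$ are gentle enough for the holes to follow, and they increase the length
by a factor $1+c\eta$.

\begin{theorem}\label{lower}
Let $d\ge2$, $0<p\le1$, and let $\eta$ be small enough.
\begin{enumerate}
\item If $m$ is an integer with $(2^{m+1}-8)^{-1}\le\eta<2^{-m}$, then
\[
D_d(\alpha,p)\ge d-p+p\Big(\frac1m+\frac{c\eta}L\Big).
\]
\item We have
\[
D^*_d(\alpha,p)\ge d-p+p\,\frac{\log2+c\eta}L,\qquad
\Delta_d(\alpha)\ge d-1+\frac{\log2+c\eta}L.
\]
\end{enumerate}
In particular, $\Delta_d(\alpha)>d-1+\Delta_1(\alpha)$.
\end{theorem}

\begin{proof}
Taking the product with a cube preserves porosity at every scale, and a measure
supported on a mean porous set is mean porous. So we may assume that $d=2$. Put
$q=2^{-m}$ and $\lambda=\ldy$ in case (1), and $q=\eta/(1+4\eta)$ and $\lambda=\lco$
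in case (2). In both cases $\eta/2\le q\le2\eta$. Let
\[
g_k=2^{-10}q^k,\qquad w_k=\frac{g_{k+1}}{1-4q},
\]
so that $g_{k+1}=w_k-4w_{k+1}$. The choice of $q$ guarantees that
\begin{equation}\label{qchoice}
w_{k+1}\le\eta r\quad\text{for every }r>g_{k+1}\text{ in the support of }\lambda.
\end{equation}
In case (1) this uses the fact that such an $r$ is at least $2g_{k+1}$.

\emph{The construction.} Generation $k$ will consist of $2^k$ smooth simple closed
curves $\Gamma$, each of which is disjoint from all open discs of radius
$5w_{k-1}$ tangent to it. The \emph{band} of $\Gamma$ is its closed
$w_k/2$-neighbourhood. Generation $0$ is a circle of radius $10w_{-1}$ centred in
the unit square.

Given $\Gamma$ of generation $k$, take the two parallel curves at distance
$w_k/2-w_{k+1}$ from it. Cut each into arcs of equal length
$l\in[\sqrt q\,w_k,2\sqrt q\,w_k]$. Fix a non-zero smooth function
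$\chi\colon\R\to[0,1]$ with support in $(0,1)$, and a small absolute constant
$a\le\frac12$. Replace each arc $\gamma\colon[0,l]\to\R^2$, parametrized by length,
with
\[
t\mapsto\gamma(t)+\psi(t)\nu_0,\qquad\psi(t)=aw_{k+1}\chi(t/l),
\]
where $\nu_0$ is a unit normal at $\gamma(0)$. The two resulting curves are the
children of $\Gamma$.

The parallel curves are disjoint from their tangent discs of radius $4w_{k-1}$, so
$|\gamma'\cdot\nu_0|\le q^{3/2}$. Also $|\psi'|\lesssim\sqrt q$ and
$|\psi''|\lesssim a/w_k$. The square of the new speed is
$1+\psi'^2+O(q^2)$, and hence every arc becomes longer by a factor at least $1+cq$.
For small $a$ the children have curvature at most $1/(10w_k)$. Two points of a child
within distance $10w_k$ of each other are joined by a subarc of length at most
$11w_k$. So the children are disjoint from their tangent discs of radius $5w_k$, as
required.

The bands of the children lie in the band of $\Gamma$, within distance $2w_{k+1}$ of
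its boundary and on opposite sides of $\Gamma$. Consequently, distinct bands of
generation $k$ are at least $g_k$ apart. Let $E_k$ be the union of these bands, and
let $E=\bigcap_kE_k$.

\emph{Porosity.} Let $r\in(g_{k+1},g_k]$ be in the support of $\lambda$, and let $x$
be in the band of a child $\Gamma'$ of a curve $\Gamma$ of generation $k$. We claim
that $\por(E_{k+1},x,r)\ge\alpha$. It is enough to find an open disc of radius
$\alpha r$ which misses $E_{k+1}$ and is within distance $\eta r$ of $x$.

If $r\ge4w_k$, take the disc touching the band of $\Gamma$ from outside at the
boundary point nearest to $x$. Its distance from $x$ is at most
$2w_{k+1}\le\eta r$, and it misses $E_k$ because its diameter is less than $g_k$. If
$r<4w_k$, take the disc which touches the band of $\Gamma'$ from outside, is
centred on the normal of $\Gamma'$ through $x$, and lies on the side of $\Gamma'$ not
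containing $\Gamma$. Its distance from $x$ is at most $w_{k+1}\le\eta r$, by
\eqref{qchoice}. It is separated from the band of the other child by $\Gamma'$, and
it is too small to reach any other band. This proves the claim. Note that all these
discs lie inside the unit square.

\emph{Dimension.} Start with normalized length on the circle. The length elements
of the two parallel curves add up to twice that of $\Gamma$. So we can move the mass
of $\Gamma$ along normals onto these curves in such a way that its density is
halved. Then we spread the mass of each arc evenly over the arc which replaces it.
In this step the maximal density is divided by at least $2(1+cq)$, and mass moves by
$O(w_k)$. A disc of radius $O(w_k)$ meets the curves of generation $k$ in length
$O(w_k)$. Hence the limit measure $\mu$ on $E$ satisfies
$\mu(B(x,r))\le C(\eta)r^D$, where
\[
D=1+\frac{\log(2(1+cq))}{\log(1/q)}.
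\]
In case (1) we have $D\ge1+1/m+c\eta/L$. In case (2) we have
$\log(1/q)\le L+4\eta$, and so $D\ge1+(\log2+c\eta)/L$. This proves the theorem for
$p=1$ and for $\Delta_d$.

For $p<1$ we alternate the construction with uniform subdivision, in the manner of
\cite[Example 3.9]{B}. Let $n$ be large, and choose $N$ with
$w_n/20<2^{-N}\le w_n/10$. The set $E_n$ contains at least $c(\eta)2^{ND}$ dyadic
squares of side $2^{-N}$. There is $N_0$, independent of $n$, such that at each point
of $E_n$ the scales in $(2^{-N},1]$ provided by the claim above have
$\lambda$-measure at least $(N-N_0)\log2$. Let
$N'=\lfloor(N-N_0)/p\rfloor\ge N$, and divide the chosen squares into squares of side
$2^{-N'}$. The homotheties from the unit square onto these small squares satisfy
the open set condition. Their attractor is contained in $E_n$, and it is mean
$(\alpha,p)$-porous because the holes lie inside the unit square. Its natural measure
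has dimension at least
\[
\frac{ND+2(N'-N)-C(\eta)}{N'},
\]
which tends to $2-p+p(D-1)$ as $n\to\infty$. This completes the proof.
\end{proof}

\begin{remark}
Theorems \ref{upper} and \ref{lower} give \eqref{newco} and \eqref{newdy}. On the
line, the same construction with intervals in place of bands gives
$D=\log2/\log(1/q)$, so the main terms of Theorem \ref{upper} are optimal for $d=1$
too. Since $D_d(\alpha,p)$ is monotone in $\alpha$, it follows that
\[
D_d(\alpha,p)=d-p+\frac{p\log2}L+O\Big(\frac p{L^2}\Big)
\]
for every $d\ge1$ and all $\alpha$ near $\frac12$. The second expression in the
minimum of Theorem \ref{upper} is also sharp up to $O(\eta L^5)$ along the sequence
$\eta=(2^{m+1}-8)^{-1}$.
\end{remark}

\end{document}
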